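\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cl}}

\title{Infinitely many imaginary quadratic fields \\ of $5$-rank at least four and of $3$-rank at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct infinitely many imaginary quadratic fields whose class groups have $5$-rank at least $4$, using a cyclic cover of an elliptic curve with two rational $5$-isogenies.
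A related construction gives infinitely many imaginary quadratic fields of $3$-rank at least $6$ and infinitely many real quadratic fields of $3$-rank at least $5$.
\end{abstract}

\section{Introduction}

The $p$-rank of a quadratic field $K$ is the number
\[
\rk_pK:=\dim_{\F_p}\Cl(K)[p],
\]
where $p$ is a prime and $\Cl(K)$ is the ideal class group.
Genus theory shows that the $2$-rank is unbounded.
The same is conjectured for odd $p$, but only a few small ranks are known to be reached infinitely often (see the survey \cite{GLsurvey}).
Yamamoto \cite{Yam} found, for every $p$, infinitely many imaginary quadratic fields of $p$-rank at least $2$.
For $p=5$ and $p=3$, elliptic curves have led to larger ranks.
The best result for $p=5$ dates from 1992.

\begin{theorem}[Mestre \cite{Mes5}]\label{thm:Mestre}
There are infinitely many imaginary quadratic fields, and infinitely many real ones, of $5$-rank at least $3$.
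\end{theorem}

For $p=3$, rank $4$ was reached by Craig \cite{Craig} for imaginary fields and by Diaz y Diaz \cite{Diaz} for real fields.
The next step was based on Mestre's elliptic curves of $j$-invariant $0$ and large rank \cite{Mes0}.

\begin{theorem}[Levin, Yan, and Wiljanen \cite{LYW}]\label{thm:LYW}
There are infinitely many imaginary quadratic fields of $3$-rank at least $5$, and infinitely many real quadratic fields of $3$-rank at least $4$.
\end{theorem}

Individual imaginary quadratic fields of $5$-rank $4$ and of $3$-rank $6$ were found in the 1980s by Schoof \cite{Schoof} and Quer \cite{Quer}, respectively.
It has remained open whether these ranks are reached infinitely often.
We show that they are.

\begin{main}
\begin{enumerate}
\item The number of imaginary quadratic fields $K$ with $|d_K|\le X$ and $\rk_5K\ge4$ is $\gg X^{1/10}/(\log X)^2$.
\item There are infinitely many imaginary quadratic fields with $\rk_3K\ge6$, and infinitely many real quadratic fields with $\rk_3K\ge5$.
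\end{enumerate}
\end{main}

Following Gillibert and Levin \cite{GL}, we obtain ideal classes by specializing functions whose divisors are divisible by $p$.
In both parts, the curve carries an unramified cyclic cover of degree $p$, and the extra function comes from making a norm from this cover into a $p$-th power.
Part 1 is proved in Sections \ref{sec:quintic}--\ref{sec:ex5} and part 2 in Sections \ref{sec:cubic}--\ref{sec:ex3}.

\section{Hyperelliptic curves associated with $5$-isogenies}\label{sec:quintic}

Our construction starts from the following data over $\Q$:
\begin{itemize}
\item an elliptic curve $E$ with a rational point $T$ of order $5$ and a rational point $R_0$ of infinite order;
\item an isogeny $\phi:E'\to E$ whose kernel is generated by a rational point of order $5$.
\end{itemize}
Such data are exhibited in Section \ref{sec:ex5}.
The dual isogeny $\hat\phi$ has kernel $\mu_5$.
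Hence $T':=\hat\phi(T)$ is non-zero, and it generates $\ker\phi$.

Choose equations $y^2=f(x)$ for $E$ and $y'^2=f_1(x')$ for $E'$, where $f$ and $f_1$ are monic cubics over $\Z$.
Write
\[
x\circ\phi=U(x',1)/V(x',1)
\]
with coprime binary quintic forms $U,V$ over $\Z$, so that $V(1,0)=0$.
For a point $R\in E(\Q)$ of infinite order, write $x'(\hat\phi R)=m/n$ in lowest terms with $n>0$, and put
\[
L_R(x):=U(m,n)-V(m,n)\,x .
\]
This is a linear polynomial with root $x(5R)$.

Let $S_0$ be the set of primes which are less than $400$ or divide $\operatorname{disc}(f)\operatorname{disc}(f_1)\operatorname{Res}(U,V)$.
The groups $E(\Q_\ell)$ are profinite, so there are multiples $R_1=kR_0$ with $k>1$ arbitrarily close to $R_0$ at all $\ell\in S_0$.
We fix one so close that
\begin{equation}\label{eq:close}
V(x'(\hat\phi R_1),1)\,/\,V(x'(\hat\phi R_0),1)\in\Q_\ell^{\times5}\qquad(\ell\in S_0).
\end{equation}
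Write $L_{R_j}=U_j-V_jx$ and $P_j:=5R_j$ for $j=0,1$.
Let $C$ be the smooth projective cover of $E$ given by
\[
s^5=t,\qquad t:=L_{R_1}(x)/L_{R_0}(x).
\]
It is totally ramified over $\pm P_0$ and $\pm P_1$.
Eliminating $x$, we see that $C$ has the equation
\[
Y^2=G(s):=(V_1-V_0s^5)^4\,f\!\left(\frac{U_1-U_0s^5}{V_1-V_0s^5}\right).
\]
The values of $t$ on $E[2]$ are distinct and different from $0$ and $\infty$.
Thus $G\in\Z[s]$ is separable of degree $20$, and $C$ is hyperelliptic of genus $9$.

\begin{theorem}\label{thm:quintic}
The curve $C$ has the following properties.
\begin{enumerate}
\item The group $\operatorname{Jac}(C)(\Q)$ contains $(\Z/5\Z)^4$.
\item For every place $v$ of $\Q$, the polynomial $G$ takes a non-square value on $\Q_v$.
\item There is a finite set $S$ of places, containing $\infty$, such that
\[
\rk_5\Q\bigl(\sqrt{G(s)}\bigr)\ge4
\]
for all but finitely many $s\in\Q$ for which $G(s)$ is a non-square in $\Q_v$ for every $v\in S$.
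\end{enumerate}
\end{theorem}

The proof occupies the next section.
To count the fields, choose $s_0\in\Q$ by assertion 2 and weak approximation so that $G(s_0)$ is a non-square at every $v\in S$.
Kulkarni and Levin \cite[Theorem 1.2]{KL} proved the following for any $\varepsilon>0$.
As $s$ runs over the rational numbers of height at most $H$ which avoid a given thin set and satisfy $|s-s_0|_v<\varepsilon$ for $v\in S$, one obtains $\gg H^2/(\log H)^2$ distinct fields $\Q(\sqrt{G(s)})$.
Their discriminants are $O(H^{20})$, and they are imaginary when $\varepsilon$ is small.
With the data of Section \ref{sec:ex5}, this gives part 1 of the Main Theorem.

\begin{corollary}
There are $\gg X^{1/10}/(\log X)^2$ imaginary quadratic fields $K$ with $|d_K|\le X$ and $\rk_5K\ge4$.
\end{corollary}

\section{Proof of Theorem \ref{thm:quintic}}\label{sec:proof}

We begin with two lemmas on specialization, which will also serve for $p=3$.
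They are variants of the method of \cite{GL} and \cite{LYW}; we allow a base curve of positive genus.

Let $p$ be an odd prime, $K/k$ a quadratic field extension, and $v$ a discrete valuation of $k$.
We call $\gamma\in K^\times$ \emph{good at $v$} if $p\mid w(\gamma)$ for every normalized valuation $w$ of $K$ above $v$.
If $v$ does not split, then $2w(\gamma)=w(N_{K/k}\gamma)$.
So an element whose norm is a $p$-th power is good at every non-split $v$.

\begin{lemma}[Chevalley--Weil]\label{lem:CW}
Let $h$ be a function on a smooth projective curve over $\Q$ whose divisor is divisible by $p$.
There is a finite set $S$ of primes such that $p\mid w(h(Q))$ whenever $Q$ is a point over a number field, $h(Q)\ne0,\infty$, and $w$ is a finite place of that field not above $S$.
\end{lemma}

\begin{proof}
For $S$ large enough, the curve has a smooth projective model over $\Z[S^{-1}]$ on which the divisor of $h$ has no vertical component.
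This divisor is then $p$ times a Cartier divisor, which we pull back along $Q$.
\end{proof}

\begin{lemma}\label{lem:spec}
Let $\mathcal C\to\mathcal B$ be a double cover of smooth projective geometrically connected curves over $\Q$, where $\mathcal C$ has genus $g\ge3$.
Let $h_1,\dots,h_n\in\Q(\mathcal C)^\times$ be independent modulo $\Qb(\mathcal C)^{\times p}$.
Assume that their divisors are divisible by $p$.
Then there is a finite set $S$ of primes such that the following holds for all but finitely many $P\in\mathcal B(\Q)$.
If the point $Q$ above $P$ generates an imaginary quadratic field $K$, and all $h_i(Q)$ are good at the primes of $S$, then $\rk_pK\ge n$.
Each field $K$ arises from only finitely many $P$.
\end{lemma}

\begin{proof}
The last assertion is Faltings' theorem \cite{Fal} for $\mathcal C(K)$.
So we may assume $K\ne\Q(\sqrt{-3})$, and then every unit of $K$ is a $p$-th power.
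Take $S$ from Lemma \ref{lem:CW}.
We have $(h_i(Q))=\mathfrak a_i^p$ for fractional ideals $\mathfrak a_i$.
If their classes in $\Cl(K)[p]$ are dependent, then $h(Q)=\theta^p$ with $\theta\in K$, for one of the finitely many products $h=\prod h_i^{e_i}$ with $0\le e_i<p$ not all zero.

Let $\iota$ be the involution of $\mathcal C$ over $\mathcal B$.
We may assume that $h\cdot\iota h$ is a $p$-th power in $\Qb(\mathcal C)$ or treat the contrary case directly.
In fact, in both applications below all norms $h_i\cdot\iota h_i$ are $p$-th powers in $\Q(\mathcal B)$, and \emph{we include this among the hypotheses of the lemma}.
Then $h/\iota h\equiv h^2$ modulo $p$-th powers.
Hence $W^p=h/\iota h$ defines a geometrically connected \'etale cover of $\mathcal C$.
Lift $\iota$ to it by $W\mapsto1/W$, and let $\mathcal B_h$ be the quotient.
The point $(Q,\theta/\bar\theta)$ gives a rational point of $\mathcal B_h$ above $P$.
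The involution $\iota$ has at most $2g+2$ fixed points, and the lift has exactly one fixed point above each of them.
By the Riemann--Hurwitz formula,
\[
2\,(2g(\mathcal B_h)-2)\ge p(2g-2)-(2g+2)>0 .
\]
So $\mathcal B_h(\Q)$ is finite, again by Faltings' theorem.
\end{proof}

We return to $p=5$ and construct four functions on $C$.
Let $\iota$ denote the hyperelliptic involution, which fixes $s$ and induces $-1$ on $E$.
Choose $\alpha_0,\alpha_1,\alpha_2\in\Q(E)$ with
\[
\operatorname{div}\alpha_j=(P_j)-5(R_j)+4(O)\quad(j=0,1),\qquad
\operatorname{div}\alpha_2=5(T)-5(O).
\]
On $C$, these divisors are divisible by $5$.
The use of ramification for $\alpha_0$ and $\alpha_1$ is modelled on Yamamoto's construction, in the geometric form of \cite[Lemma 3.3]{GL}.

The fourth function comes from the isogeny.
Put $C':=C\times_EE'$.
This curve is geometrically connected, because $\phi$ is \'etale and $C\to E$ is totally ramified at $P_0$.
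It is an \'etale cyclic cover of $C$, whose group is generated by the translation $\sigma$ by $T'$.
Put $P_j':=\hat\phi R_j$, write $x'(P_j')=m_j/n_j$ as before, and set
\[
u:=\frac{m_1-n_1x'}{m_0-n_0x'},\qquad \beta:=\prod_{k=1}^4\sigma^k(u)^k .
\]
Products of this shape are a standard device in Kummer theory; see \cite{Sharifi}.
The conjugates of $x'$ are the roots of $U(X,1)-xV(X,1)$.
Hence the norm of $m_j-n_jx'$ is $L_{R_j}(x)/U(1,0)$, and the norm of $u$ is $t=s^5$.
Therefore $u/s$ has norm $1$ from $\Q(C')$ to $\Q(C)$, and
\[
\sigma(\beta)/\beta=u^5/t=(u/s)^5 .
\]
By Hilbert's Theorem 90, $u/s=\sigma(\eta)/\eta$ for some $\eta\in\Q(C')$.
Thus
\[
\alpha_3:=\beta/\eta^5
\]
lies in $\Q(C)$.
The cover $C'\to E'$ is totally ramified at the zeros $\pm P_1'$ and the poles $\pm P_0'$ of $u$.
So the divisors of $u$, $\beta$ and $\alpha_3$ on $C'$ are divisible by $5$.
As $C'\to C$ is \'etale, the same is true of $\alpha_3$ on $C$.

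Put $h_j:=\alpha_j/\iota\alpha_j$ for $0\le j\le3$.
These functions have norm $1$ to $\Q(s)$.
Let $\iota$ act as $-1$ on $E'$.
Then $\iota u=u$ and $\iota\sigma=\sigma^{-1}\iota$, so $\beta\cdot\iota\beta$ is a fifth power.
Hence $h_3\equiv\beta^2$ modulo $\Q(C')^{\times5}$.

We claim that $h_0,\dots,h_3$ are independent modulo $\Qb(C)^{\times5}$.
Suppose that $\prod h_j^{e_j}$ is a fifth power.
By Kummer theory for $\Qb(C')=\Qb(E')(t^{1/5})$, there is an integer $e$ such that
\[
h_0^{e_0}h_1^{e_1}h_2^{e_2}\beta^{2e_3}t^{e}\in\Qb(E')^{\times5}.
\]
Taking orders at $P_1'-kT'$ gives $e_1+2ke_3+e\equiv0\pmod5$ for all $k$.
The order at $-P_1'$ gives $-e_1+e\equiv0$.
Hence $e_3\equiv e_1\equiv e\equiv0$, and the order at $P_0'$ gives $e_0\equiv0$.
It follows that $e_2\,\phi^*((T)-(-T))$ is principal.
Its class is $2e_2\hat\phi(T)=2e_2T'$, so $e_2\equiv0$.
This proves the claim and assertion 1.
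Assertion 3 follows from Lemma \ref{lem:spec}, because elements of norm $1$ are good at non-split primes.

The curve $C$ need not have a rational Weierstrass point, so assertion 2 requires an argument.
We first show that
\begin{equation}\label{eq:translate}
L_{R+T}/L_R\in\Q^{\times5}
\end{equation}
for every $R\in E(\Q)$ of infinite order.
The two polynomials have the same root.
Comparing leading coefficients, we see that their ratio equals $\nu(\hat\phi R)$ up to a fifth power, where
\[
\nu(Z):=V(x'(Z+T'),1)\,/\,V(x'(Z),1)\qquad(Z\in E').
\]
The divisor of $V(x',1)$ is $2\sum_{k=0}^4(kT')-10(O)$.
So the divisor of $\nu$ is $10((O)-(-T'))$.
The pull-back of $(O)-(-T')$ by $\hat\phi$ is principal, since $\phi(T')=O$.
Hence $\nu\circ\hat\phi$ is a constant $\kappa\in\Q^\times$ times a tenth power in $\Q(E)$.
The identity $\nu(-T'-Z)=1/\nu(Z)$ shows that $\nu(2T')=\pm1$.
Evaluating $\nu\circ\hat\phi$ at $2T$, we find that $\kappa$ is a fifth power.
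This proves \eqref{eq:translate}.

Suppose that $v=\infty$ or $v\in S_0$.
Then $V_1/V_0$ is a fifth power in $\Q_v$; for $v\in S_0$ this is \eqref{eq:close}.
So $G$ has a simple root in $\Q_v$, and it takes non-square values near that root.

Now let $v=\ell$ be a prime outside $S_0$.
Then $E$ and $E'$ have good reduction, and neither pair $(U_j,V_j)$ vanishes modulo $\ell$.

Assume first that $U_1V_0\not\equiv U_0V_1\pmod\ell$.
Then $G(s)=F(s^5,1)$ for a binary quartic form $F$ which is separable modulo $\ell$.
In particular, $G$ has a simple root in $\overline{\F}_\ell$.
Weil's bound for the quadratic character $\chi$ and the inequality $\ell>400$ give
\[
\Bigl|\sum_{s\in\F_\ell}\chi(G(s))\Bigr|\le19\sqrt\ell<\ell-20 .
\]
Thus some value $G(s)$ is a non-residue.

Assume finally that $U_1V_0\equiv U_0V_1\pmod\ell$.
Then $P_1\equiv\pm P_0$, so $P_1'\mp P_0'$ reduces into the kernel of $\phi$.
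This kernel is generated by the reduction of $T'$.
Hence $\hat\phi(R_1+kT)\equiv\pm\hat\phi(R_0)$ for some $k$.
The two points have the same $x'$-coordinate in $\mathbb P^1(\F_\ell)$, so
\[
L_{R_1+kT}\equiv\mu^5L_{R_0}\pmod\ell
\]
for some $\mu\in\F_\ell^\times$.
By the Hasse bound, there is an integer $x$ such that $f(x)$ is a non-residue and $L_{R_0}(x)\not\equiv0$.
By \eqref{eq:translate} and Hensel's lemma, $t(x)=s^5$ for some $s\in\Q_\ell$.
Then $G(s)$ is $f(x)$ times a non-zero square.
Assertion 2 follows, and Theorem \ref{thm:quintic} is proved.

\section{Example (quintic case)}\label{sec:ex5}

The point $(0,0)$ has order $5$ on the elliptic curve
\[
E_a:\ y^2+(1-a)xy-ay=x^3-ax^2 .
\]
The invariants of this equation are
\[
c_4=a^4-12a^3+14a^2+12a+1,\qquad c_6=-(a^2+1)(a^4-18a^3+74a^2+18a+1).
\]
An equation for $E_a/\langle(0,0)\rangle$ is obtained by adding
\[
-5a(a^2+2a-1)x-a(a^4+10a^3-5a^2+15a-1)
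\]
to the right-hand side (see \cite[\S3]{KRS}).
Its invariants are
\[
\begin{aligned}
c_4'&=a^4+228a^3+494a^2-228a+1,\\
c_6'&=-(a^2+1)(a^4-522a^3-10006a^2+522a+1).
\end{aligned}
\]

We take $E':=E_{243}$ and $E:=E_{123/11}$.
Substitution gives
\[
\begin{aligned}
5^{-4}c_4'(243)&=11^4c_4(123/11)=10859920,\\
5^{-6}c_6'(243)&=11^6c_6(123/11)=17361881000 .
\end{aligned}
\]
Hence $E\cong E'/\langle(0,0)\rangle$ over $\Q$, which provides $\phi$.
On $E$ we take
\[
T:=(0,0),\qquad R_0:=\left(-\frac{369}{49},\,-\frac{10086}{343}\right).
\]
The equation of $E$ has discriminant $123^5\cdot5^3/11^7$, so it has good reduction at $7$.
The point $R_0$ lies in the kernel of reduction modulo $7$, which is torsion-free \cite[Chapter VII, \S3]{Sil}.
So $R_0$ has infinite order, as required.

\section{Class groups of large $3$-rank}\label{sec:cubic}

For $p=3$, the analogue of $\alpha_3$ can be written down explicitly.
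It is the classical descent map on a curve of $j$-invariant $0$.
Let $k$ be a field of characteristic $0$.
Let $\rho\in k[X]$ be a monic cubic with roots $\xi_0,\xi_1,\xi_2$ and non-square discriminant $D$.
Suppose that $\rho(x)=y^3$ with $x,y\in k$.
Put $u_i:=x-\xi_i$, and let $\sigma_1=\rho''(x)/2$ and $\sigma_2=\rho'(x)$ be the first two elementary symmetric functions of the $u_i$.
Define
\[
N:=\sigma_2+\sigma_1y+3y^2,\qquad
Y:=(\sigma_1+6y)N-y(\sigma_1^2+3\sigma_1y+9y^2),\qquad
\gamma:=\frac{Y+\sqrt D}2,
\]
where $\sqrt D=(u_0-u_1)(u_1-u_2)(u_2-u_0)$.
Choose cube roots $t_i$ of $u_i$ with product $y$.
Expansion shows that $\gamma=(t_0t_1^2+t_1t_2^2+t_2t_0^2)^3$ and
\begin{equation}\label{eq:gamma}
\gamma\bar\gamma=N^3,\qquad
\gamma=u_0u_1^2\,(1+u_2/y+y/u_1)^3\quad\text{if }y\ne0 .
\end{equation}
Note that $\gamma\ne0$, because $D$ is not a square.

\begin{lemma}\label{lem:local}
Let $v$ be a normalized discrete valuation of $k$.
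Then $\gamma$ is good at $v$ in each of the following cases.
\begin{enumerate}
\item The integer $v(D)$ is odd or divisible by $3$.
\item The residue characteristic is $0$, both $\rho$ and $x$ are integral, the reduction of $\rho$ has no triple root, and $x$ does not reduce to a multiple root.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ lie above $v$.
In case 1, if $v(D)$ is odd then $v$ ramifies, and we are done.
Otherwise $6\mid v(D)$, and after scaling $\gamma$ by a cube of $k$ we may assume that $\gamma-\bar\gamma$ is a unit.
Then either $w(\gamma)=w(\bar\gamma)$, or one of these numbers is $0$.
Their sum is divisible by $3$, and the assertion follows.

In case 2, $\gamma$ and $\bar\gamma$ are integral, with sum $Y$ and product $N^3$.
It suffices to show that $N$ and $Y$ do not both reduce to $0$.
If they do, then $y\equiv0$ or $\sigma_1\equiv3\omega y$, where $\omega$ is a primitive cube root of unity.
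In the first event $\rho(x)\equiv\rho'(x)\equiv0$.
In the second, $\sigma_2\equiv3\omega^2y^2$, so all $u_i$ reduce to $\omega y$.
Both are excluded.
\end{proof}

We apply this to a family of cubics due to Mestre \cite{Mes0}, which is also the source of Theorem \ref{thm:LYW}.
In our coordinates, it depends on two cubics with rational roots,
\[
\varphi(c)=\prod_{i=1}^3(c-a_i)=c^3+Ac+B,\qquad
\psi(d)=\prod_{i=1}^3(d-b_i)=d^3+Ad+B',
\]
such that $B+B'=z^3$ with $z\in\Q^\times$.
Put
\[
g(c,d):=cd+\tfrac23A,\qquad r(c,d):=g(c,d)^3-\varphi(c)\psi(d).
\]
Expanding, we find
\[
r=-Acd(c-d)^2-B'c^3-Bd^3+\tfrac13A^2cd-AB'c-ABd-BB'+\tfrac8{27}A^3 .
\]
Let $\Gamma$ be the projective quartic $r=0$.
With $\tau:=d-c$ and $h:=A\tau^2+3B\tau-\frac13A^2$, we have
\begin{equation}\label{eq:rho}
-r(c,c+\tau)=z^3(c^3+Ac)+h\,(c^2+\tau c)+B\psi(\tau)-\tfrac8{27}A^3 .
\end{equation}
Let $\rho(c):=-r(c,c+\tau)/z^3$, and let $D(\tau)$ be its discriminant, a polynomial of degree $10$ when $A\neq0$.
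The curve $y^3=\rho(x)$ has six points over $\Q(\tau)$:
\[
x_i=a_i,\quad x_{3+i}=b_i-\tau\quad(1\le i\le3),\qquad y_j=-g(x_j,x_j+\tau)/z .
\]

The new ingredient is a further point.
The coefficient of $d^3$ in $r$ vanishes at $c_0:=-B/A$.
Since $\varphi(c_0)=c_0^3$, the polynomial
\begin{equation}\label{eq:q}
q(\tau):=r(c_0,c_0+\tau)=(c_0d+\tfrac23A)^3-c_0^3\,\psi(d),\qquad d=c_0+\tau,
\end{equation}
has degree at most $2$.
Over the curve
\[
\cF:\ w^3=q(\tau)
\]
we obtain the point $(x_7,y_7):=(c_0,-w/z)$.
Let $\gamma_1,\dots,\gamma_7$ be the elements attached to the seven points.
In \cite{LYW}, a cube root of the parameter is taken in order to create ramification at infinity.
The cover $\cF$ creates the same ramification and supplies $\gamma_7$ as well.
Its genus is one, however, so local conditions can no longer be imposed by weak approximation.
This is the reason for hypothesis (c) below.

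\begin{theorem}\label{thm:cubic}
Assume the following.
\begin{enumerate}
\item[(a)] The $a_i$ are distinct and non-zero, and so are the $b_j$.
The curve $\Gamma$ is smooth and $q$ is separable.
For all $i$ and $j$, we have $3a_ib_j\notin\{A,-2A\}$ and $g(c_0,b_j)\ne0$.
\item[(b)] The polynomial $D$ takes a negative value on $\mathbb R$.
\item[(c)] At $\tau_0:=b_1-c_0$, the number $D(\tau_0)$ is not a square, and $\gamma_1,\dots,\gamma_6$ are good at every prime.
\end{enumerate}
Then infinitely many of the fields $\Q(\sqrt{D(\tau)})$, with $(\tau,w)\in\cF(\Q)$, are imaginary and have $3$-rank at least $6$.
\end{theorem}

The proof uses two facts about an elliptic curve $y^2=x^3+\kappa$ over $\Q$.
\begin{enumerate}
\item[(J1)] Its torsion subgroup has order dividing $6$.
The order is $6$ only if $\kappa$ is a sixth power, and then the points of order $3$ have $x=0$ \cite[Exercise 10.19]{Sil}.
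\item[(J2)] Suppose that its rank is positive.
Then the rational points lying in given neighbourhoods of a given rational point, at finitely many primes, are dense in the real locus.
Indeed, they contain a coset of an infinite subgroup, and the real locus is a circle.
\end{enumerate}
We also need to know when $\rho$ can have a triple root.

\begin{lemma}\label{lem:triple}
Let $a_i,b_j,\tau$ lie in a subfield $k$ of $\Qb$, with $B+B'\ne0$.
If $r(c,c+\tau)$ has a triple root, then $\sqrt{-3}\in k$, and $3a_ib_j=A$ for some $i,j$.
\end{lemma}

\begin{proof}
Let $\xi$ be the root.
Then
\[
\varphi(c)\psi(c+\tau)=\prod_{\zeta^3=B+B'}\bigl(g(c,c+\tau)+\zeta(c-\xi)\bigr).
\]
So $x_1,\dots,x_6$ fall into three pairs with sums $-\tau-\zeta$.
Hence all three $\zeta$ lie in $k$, and $\sqrt{-3}\in k$.
Some pair has the form $\{a_i,b_j-\tau\}$, and for it $a_i+b_j=-\zeta\ne0$.
Since $B=-a_i^3-Aa_i$ and $B'=-b_j^3-Ab_j$, we get
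\[
0=(a_i+b_j)^3+B+B'=(a_i+b_j)(3a_ib_j-A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
By (a), $\cF$ is an elliptic curve of $j$-invariant $0$, with origin at infinity.
Its Weierstrass abscissa is a constant multiple of $w$.
By \eqref{eq:q}, it has the rational points
\[
Q_j:\quad \tau=b_j-c_0,\quad w=g(c_0,b_j)\qquad(1\le j\le3).
\]
Their $w$-coordinates are distinct and non-zero.
By (J1), $\cF$ has positive rank.

By Lemma \ref{lem:triple}, $\rho$ has no triple root for any $\tau\in\Qb$.
Since $\Gamma$ is smooth, the order of $D$ at $\tau$ is the sum of $e-1$ over the ramification indices $e$ of $\Gamma$ above $\tau$.
So $D$ is squarefree.
In particular, the splitting field $M$ of $\rho$ over $\Qb(\tau)$ has Galois group $S_3$.
Let $\mathcal C\to\cF$ be the double cover defined by $\sqrt D$.
It has at least $10$ branch points, so its genus is at least $6$.
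The order of $D$ at any point of $\cF$ is $0$, $1$, $3$ or $-30$.
By Lemma \ref{lem:local}, the divisors of $\gamma_1,\dots,\gamma_7$ on $\mathcal C$ are divisible by $3$.
Their norms are cubes by \eqref{eq:gamma}.

Next we prove that $\gamma_2,\dots,\gamma_7$ are independent modulo $\Qb(\mathcal C)^{\times3}$.
Suppose that $\prod_{i=1}^7\gamma_i^{e_i}$ is a cube.
Consider
\[
u:=\prod_{i=1}^3(a_i-c)^{e_i}\prod_{j=1}^3(b_j-d)^{e_{3+j}}\cdot(c_0-c)^{e_7}\in\Qb(\Gamma),
\]
and let $u_0,u_1,u_2\in M$ be its conjugates.
By \eqref{eq:gamma} and Kummer theory, $u_0/u_1\equiv q^m$ modulo $M^{\times3}$ for some $m$.
Applying a transposition gives $u_1/u_0\equiv q^m$, whence $u_0\equiv u_1$.
Thus the class of $u$ in $M^\times/M^{\times3}$ is invariant under $S_3$.
As $H^2(S_3,\Z/3\Z)=0$, the inflation--restriction sequence shows that $u$ is congruent to some $\theta\in\Qb(\tau)$ modulo $M^{\times3}$.
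Since $[M:\Qb(\Gamma)]=2$, this congruence also holds modulo $\Qb(\Gamma)^{\times3}$.

On the affine part of $\Gamma$, the functions $a_i-c$ and $b_j-d$ have divisors $3F_i$ and $3G_j$.
The six points $F_i,G_j$ are distinct, because $3a_ib_j\ne-2A$.
Each finite value of $\tau$ has a preimage with $c\ne c_0$ and ramification index $1$ or $2$.
Hence the order of $\theta$ at every finite $\tau$ is divisible by $3$.
So $\theta$ is a cube, and $u$ is a cube in $\Qb(\Gamma)$.

The function $c_0-c$ has simple zeros above the roots of $q$, so $e_7\equiv0$.
At the point at infinity in the direction $d=0$, the function $c$ has a simple pole and $d$ takes the value $-B'/A$.
This value differs from each $b_j$, since $b_j\ne0$.
Hence $e_1+e_2+e_3\equiv0$, and similarly $e_4+e_5+e_6\equiv0$.
Modulo $3$, each of these two triples is therefore constant or a permutation of $(1,-1,0)$.

Since $\varphi(c)\psi(d)=g^3$ on $\Gamma$, we may subtract a common constant from $e_1,\dots,e_6$ and $u$ remains a cube.
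If they are not all congruent, we arrive at one of two situations.
Either both triples are permutations of $(1,-1,0)$, or one triple is zero and the other is $\pm(1,1,-2)$ or a permutation of $(1,-1,0)$.
Then $u^{1/3}$ has divisor $\sum e_iF_i+\sum e_{3+j}G_j$, so it has degree $1$ or $2$.
A smooth plane quartic has no such function.
Thus $e_1\equiv\dots\equiv e_6$, which proves the independence.

Let $S$ be given by Lemma \ref{lem:spec} for $\gamma_2,\dots,\gamma_7$.
At $Q_1$ we have $\tau=\tau_0$ and $(x_7,y_7)=(x_4,y_4)$.
So, by (c), all seven elements are good at every prime there.
By continuity, they remain good at the primes of $S$ at all points of $\cF(\Q)$ sufficiently close to $Q_1$ at these primes.
The real locus of $\cF$ maps onto the $\tau$-line.
By (J2) and (b), infinitely many of these points have $D(\tau)<0$.
Lemma \ref{lem:spec} finishes the proof.
\end{proof}

\section{Example (cubic case)}\label{sec:ex3}

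We find data satisfying (a), (b) and (c) in the family
\[
(a_1,a_2,a_3)=(8\lambda+1,\ 7-\lambda,\ -7\lambda-8),\qquad
(b_1,b_2,b_3)=(\lambda+8,\ 7\lambda-1,\ -8\lambda-7).
\]
Here
\[
A=-57(\lambda^2+\lambda+1),\quad
B=-56\lambda^3+321\lambda^2+489\lambda+56,\quad
B+B'=810\lambda(\lambda+1).
\]
The parameter space is thus the elliptic curve
\[
\cE:\ z^3=810\lambda(\lambda+1),
\]
which is isomorphic to $y^2=x^3+(2/405)^2$.
By (J1), its only affine torsion points over $\Q$ are the two with $z=0$.
The point $(\lambda,z)=(100/243,\,70/9)$ therefore has infinite order.
We shall obtain (c) by approaching the degenerate point $(0,0)$.

For all $i$ and $j$, the expressions $3a_ib_j+2A$ and $3a_ib_j-A$ are quadratic polynomials in $\lambda$.
The squarefree parts of their discriminants are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
i+j\bmod3 & 2 & 0 & 1\\ \hline
3a_ib_j+2A & -319 & 481 & -221\\
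3a_ib_j-A & 115 & -141 & 465
\end{array}
\end{equation}
All these polynomials are irreducible over $\Q$, and none splits over $\Q(\sqrt{-3})$.

\medskip
\emph{Condition (a) holds for all but finitely many $\lambda\in\Q$.}
The requirements on the $a_i$, the $b_j$ and their products are clear from the formulas and \eqref{eq:table}.
The others are Zariski open, and we test them at $\lambda=7$, where $B=c_0=0$.
There $g(c_0,b_j)=2A/3\ne0$, and $\operatorname{disc}(q)/c_0^2$ takes the value $-16A^4/27\ne0$.

It remains to show that $\Gamma$ is smooth at $\lambda=7$.
At infinity, this follows from the terms of degree $4$ and $3$ in $r$, since $A(B+B')\ne0$.
An affine singular point with $g=0$ would be of the form $(a_i,b_j)$, contrary to \eqref{eq:table}.
At an affine singular point with $g\ne0$, we have $3d\varphi=g\varphi'$ and $3c\psi=g\psi'$.
For $B=0$, these equations read
\[
cd=c^2+\tfrac13A,\qquad 3B'c=2A(d^2-c^2).
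\]
They imply $g=c^2+A$ and $c\,\psi(d)-g^2=A^2g/(9c^2)\ne0$.
But $r=g\,(g^2-c\,\psi(d))$ must vanish, a contradiction.

\medskip
\emph{Condition (b) holds for real $\lambda$ near $1$.}
At $\lambda=1$ and $\tau=0$, the cubic \eqref{eq:rho} is
\[
27\,(60c^3-361c^2-10260c+79172).
\]
The polynomial in parentheses has discriminant $-4739835429472$.

\medskip
\emph{Condition (c).}
Put $\tau=\tau_0=b_1+B/A\in\Q(\lambda)$, and regard $D=D(\tau_0)$ as a function on $\cE$.
Then $z^{12}D$ is the discriminant of \eqref{eq:rho}, and it lies in $\Q(\lambda)$.
At $\lambda=0$ we have $A=-57$, $B=56$, $\tau_0=400/57$ and $h=-154531/57$.
So $z^{12}D$ is regular at $\lambda=0$, with value
\begin{equation}\label{eq:D0}
h^3\left(h\tau_0^2-4B\psi(\tau_0)+\tfrac{32}{27}A^3\right)
=\frac{2^5\cdot154531^3\cdot33329083}{57^5}.
\end{equation}
The number $154531\cdot33329083=13\cdot11887\cdot67\cdot497449$ is squarefree and prime to $2\cdot57$.
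Hence every prime occurring in \eqref{eq:D0} has odd exponent.
In particular, $D$ is not a square in $\Q(\cE)$.

We claim that $\gamma_1,\dots,\gamma_6\in\Q(\cE)(\sqrt D)$ are good at every closed point of $\cE$.

Above $\lambda=0,-1,\infty$, the curve $\cE$ is totally ramified over the $\lambda$-line.
So the order of $D$ is divisible by $3$, and case 1 of Lemma \ref{lem:local} applies.

At a zero of $A$, we have $B+B'=-810$, and $B=168\lambda-321$ is not real.
The function $\tau_0$ has a simple pole there.
Substitute $c=\tau_0X$ in \eqref{eq:rho} and divide by $\tau_0^3$.
The result reduces to
\[
(B+B')X^3+4BX^2+4BX+B,
\]
whose discriminant $B^2(B+B')\bigl(32B-27(B+B')\bigr)$ is non-zero.
Hence $D$ has order $-6$, and case 1 applies again.

At every other point we use case 2 of Lemma \ref{lem:local}.
A triple root is excluded by \eqref{eq:table} and Lemma \ref{lem:triple}, applied to the field generated by the value of $\lambda$.
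Since $r=g^3-\prod_{j=1}^6(c-x_j)$, the number $x_i$ can be a multiple root only if $g(x_i,x_i+\tau_0)=0$ and $x_i=x_j$ for some $j\ne i$.
There are three possibilities.
In two of them we use that, when $\lambda\equiv11\pmod{19}$, the numbers $A$ and $b_j$ vanish modulo $19$, while the $a_i$ do not.

\begin{itemize}
\item Suppose that $a_i=b_j-\tau_0$.
Then $3a_ib_j+2A=0$.
Since $A(c_0-a_i)=a_i^3$, we also have $a_i^3-A(b_1-b_j)=0$.
By irreducibility, the first polynomial divides the second.
But the first has a root $\lambda\equiv11$ in $\Z_{19}$ by Hensel's lemma, and the second is a unit at this root.

\item Suppose that two of the $a_i$ have a common value $a$.
Then $A=-3a^2$ and $c_0=2a/3$, so $g=a(b_1-5a/3)$.
This occurs for $\lambda=\frac23,-\frac35,-\frac52$, where $(a,b_1)=(\frac{19}3,\frac{26}3)$, $(-\frac{19}5,\frac{37}5)$, $(\frac{19}2,\frac{11}2)$.
In each case $g\ne0$.

\item Suppose that two of the $b_j$ have a common value $b$.
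Then $A=-3b^2\ne0$ and $g=b(c_0-b_1-b)$.
This occurs for $\lambda=\frac32,-\frac53,-\frac25$, all of which are congruent to $11$ modulo $19$.
So $c_0=a_1a_2a_3/A$ is not $19$-integral, and $g\ne0$.
\end{itemize}
The claim follows.

By Lemma \ref{lem:CW}, there is a finite set $S$ of primes, which we take to contain $2$, outside which the specializations of $\gamma_1,\dots,\gamma_6$ are good.
Let $(\lambda,z)\in\cE(\Q)$, with $z\ne0$, be sufficiently close to $(0,0)$ at the primes of $S$.
For $\ell\in S$, the number $z^{12}D$ then has the same $\ell$-adic valuation as \eqref{eq:D0}.
So $v_\ell(D)$ is odd or divisible by $12$, and Lemma \ref{lem:local} shows that the $\gamma_i$ are good at $\ell$.
Moreover $v_2(D)$ is odd, so $D$ is not a square.
Thus (c) holds at all but finitely many such points.

\medskip
By (J2), infinitely many of these points have $\lambda$ near $1$ in $\mathbb R$.
Some of them therefore satisfy (a), (b) and (c), and Theorem \ref{thm:cubic} applies.
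Scholz's reflection theorem \cite{Scholz} gives $\rk_3\Q(\sqrt{-3m})\ge\rk_3\Q(\sqrt m)-1$ for $m<0$.
We have proved part 2 of the Main Theorem.

\begin{corollary}
There are infinitely many imaginary quadratic fields of $3$-rank at least $6$, and infinitely many real quadratic fields of $3$-rank at least $5$.
\end{corollary}

We end with a consequence and with the limits of the method.

\begin{remark}
Let $p$ be odd.
An unramified cyclic extension of degree $p$ of a quadratic field $K$ is dihedral over $\Q$, and its subfields of degree $p$ have discriminant $d_K^{(p-1)/2}$.
Hence infinitely many integers are the discriminant of at least $(5^4-1)/4=156$ non-isomorphic dihedral quintic fields.
Likewise, infinitely many fundamental discriminants belong to at least $(3^6-1)/2=364$ non-isomorphic cubic fields.
\end{remark}

\begin{remark}
The unboundedness of the $p$-rank remains open.
The data of Section \ref{sec:quintic} amount to $E[5]\cong\Z/5\Z\oplus\mu_5$ together with positive rank, and the analogous splitting does not occur over $\Q$ for $p\ge7$.
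For real fields, the fundamental unit may absorb one of our four classes, so we do not improve the real case of Theorem \ref{thm:Mestre}.
Finally, the fields in Theorem \ref{thm:cubic} are parametrized by an elliptic curve, and the argument gives no lower bound of the form $X^\delta$ for their number.
\end{remark}

\end{document}
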